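\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\text{-var}}

\begin{document}
\title[Endpoint Variation of Spherical Means]{An Endpoint Variation Theorem for Spherical Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $r$-variation of the spherical means, taken in the radius, is bounded on $L^p(\R^d)$, $p>2d$, when $r>p/d$ and unbounded when $r<p/d$. We settle the critical case $r=p/d$ with the help of the Friz--Victoir embedding of fractional Sobolev spaces into variation spaces. First, we remove the $\eps$-loss from local smoothing estimates, at the price of slightly lower integrability in the radius. Second, we deduce that the critical variation operator maps the Lorentz space $L^{p,p/d}$ to $L^p$ for every $d\ge2$. This proves the planar endpoint conjecture of Beltran, Oberlin, Roncal, Seeger and Stovall, and improves their restricted weak type bound for $d\ge 3$. Third, we show that both Lorentz exponents are best possible. In particular, the operator is not of weak type $(p,p)$.
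\end{abstract}

\maketitle

\section{Spherical Means and Fractional Sobolev Spaces}

For $d\ge2$, a real Borel function $f$ on $\R^d$ and $t>0$, set
\[
A_tf(y)=\int_{S^{d-1}}f(y+t\theta)\,d\sigma(\theta),
\]
where $\sigma$ is normalized surface measure. We view $t\mapsto A_tf(y)$ as a path. For a path $h$ on an interval $I$ and $0<\delta<1$, write
\[
|h|_{r\var;I}^r=\sup_{t_0<\dots<t_n\in I}\sum_i|h_{t_{i+1}}-h_{t_i}|^r,\qquad
|h|_{W^{\delta,q};I}^q=\iint_{I^2}\frac{|h_t-h_s|^q}{|t-s|^{1+\delta q}}\,ds\,dt .
\]
The variation operator is $V_rf(y)=|A_\cdot f(y)|_{r\var;(0,\infty)}$. For $p>2d$, Jones, Seeger and Wright \cite{JSW} showed that $V_r$ is bounded on $L^p$ if $r>p/d$ and unbounded if $r<p/d$. Beltran, Oberlin, Roncal, Seeger and Stovall \cite{BORSS} proved that $V_{p/d}$ maps $L^{p,1}$ to $L^{p,\infty}$ when $d\ge3$, and conjectured such an endpoint bound for $d=2$. Here $L^{p,s}$ is the Lorentz space. Its norm $\|f\|_{p,s}$ is comparable to the $\ell^s$-norm of $\alpha|\{|f|>\alpha\}|^{1/p}$ over $\alpha\in2^{\Z}$.

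We recall the results that will be used. The embedding theorem of Friz and Victoir \cite[Theorem 2]{FV} gives, for continuous $h$,
\begin{equation}\label{FV}
|h|_{r\var;[1,2]}\le C|h|_{W^{1/r,q};[1,2]},\qquad 1<r<q<\infty .
\end{equation}
By \cite{JSW}, the variation along the radii $2^k$, $k\in\Z$, satisfies
\begin{equation}\label{long}
\|V_r^{\rm dyad}f\|_p\le C\|f\|_p,\qquad r>2,\quad 1<p<\infty .
\end{equation}

Say that $g$ has \emph{frequency} $\lambda$ if $\hat g$ is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$. For such $g$, with $\lambda\ge1$ and $u\ge2d$, the local smoothing theorem states that
\[
\|e^{it\sqrt{-\Delta}}g\|_{L^u(\R^d\times[1/2,4])}\le C_\eps\lambda^{\frac{d-1}2-\frac du+\eps}\|g\|_u .
\]
It is due to Guth, Wang and Zhang \cite{GWZ} for $d=2$, and to Bourgain and Demeter \cite{BD} for $d\ge3$. The multiplier of $A_t$ is a sum of two terms $e^{\pm it|\xi|}$ times symbols of order $-(d-1)/2$. Interpolation with $L^2$ and scaling therefore give\footnote{For $\lambda R\le 1$ this is just Bernstein's inequality.}
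\begin{equation}\label{LS}
\|\partial_t^iA_tg\|_{L^u(\R^d\times[R/2,4R])}\le C\lambda^i(\lambda R)^{-\gamma}R^{1/u}\|g\|_u,\qquad i=0,1,
\end{equation}
for all $\lambda,R>0$, provided $2\le u<\infty$ and $0<\gamma<\min(1/2,d/u)$.

Let $f=\sum_{m\in\Z}P_mf$ be a smooth Littlewood--Paley decomposition, with $P_mf$ of frequency $2^m$. Then
\begin{equation}\label{LP}
\sum_m\|P_mf\|_u^u\le C\|f\|_u^u,\qquad 2\le u<\infty .
\end{equation}
Let $E_i$ denote averaging over the dyadic cubes of side $2^{-i}$. If $1<\kappa<\infty$, and $0\le F_\ell=E_\ell F_\ell\in L^\kappa$ for $\ell_0\le\ell\le\ell_1$, then Garsia's lemma \cite{Ga} gives\footnote{Call the two functions $S$ and $Z$. Stopping when the partial sums first exceed $\lambda$ shows that $\int(S-\lambda)_+\le\int_{S>\lambda}Z$. Integrate against $\lambda^{\kappa-2}d\lambda$ and use H\"older's inequality.}
\begin{equation}\label{Garsia}
\Big\|\sum_\ell F_\ell\Big\|_\kappa\le\kappa\Big\|\sup_{i\ge\ell_0}E_i\sum_{\ell\ge i}F_\ell\Big\|_\kappa .
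\end{equation}

Finally, $f\mapsto\sup_t|A_tf|$ is bounded on $L^p$ for $p>d/(d-1)$, see \cite{St,Bo}. By density and Fatou's lemma, it is therefore enough to prove Theorems \ref{Sob} and \ref{Main} below for $f\in C_c^\infty$.

\section{A Sobolev Estimate without Loss}

A \emph{filter} is a smooth function $\varphi$ supported in $[-2,2]$ with $\int\varphi=0$. A \emph{double filter} is a convolution of two filters supported in $[-1,1]$. For $t\ge8$ put
\[
U^\varphi g(y,t)=\int\varphi(t-s)A_sg(y)\,ds=K_t*g(y),\qquad K_t(x)=\frac{\varphi(t-|x|)}{|S^{d-1}|\,|x|^{d-1}} .
\]
From now on $R$ denotes a number $2^j$ with $j\ge4$. For $(y,t)\in\Z^d\times\Z$, let $w^\varphi g(y,t)$ be the supremum of $|U^\varphi g|$ over the \emph{cell} $(y,t)+[0,1)^{d+1}$. Constants may depend on $d$, the exponents and the filters.

\begin{lemma}\label{single}
Let $u,\gamma$ be as in \eqref{LS} and let $\varphi$ be a filter. If $g$ has frequency $2^m$, then
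\[
\Big(\sum_{y\in\Z^d}\sum_{R\le t<2R}w^\varphi g(y,t)^u\Big)^{1/u}\le C2^{-|m|/2}R^{1/u-\gamma}\|g\|_u .
\]
For arbitrary $g\in L^u$ the same holds without the factor $2^{-|m|/2}$.
\end{lemma}

\begin{proof}
On a unit cube $Q$ we have $\sup_Q|F|\le C\sum_{i\le d}\|\nabla^iF\|_{L^u(Q)}$. Also, $U^\varphi$ commutes with derivatives in $y$. If $m\le0$, integration by parts gives
\[
|U^\varphi g(y,t)|\le C\int_{t-2}^{t+2}|\partial_sA_sg(y)|\,ds .
\]
Applying \eqref{LS} to $\nabla^ig$, $i\le d$, yields the claim with the factor $2^{m(1-\gamma)}$.

If $m>0$, write $K_t*g=(\Delta^dK_t)*\Delta^{-d}g$. The kernel $\Delta^dK_t$ is radial, bounded by $Ct^{1-d}$, and supported where $||x|-t|\le2$. Hence
\[
|U^\varphi g(y,t)|\le C\int_{t-2}^{t+2}|A_s\Delta^{-d}g(y)|\,ds .
\]
Now use \eqref{LS} and $\|\nabla^i\Delta^{-d}g\|_u\le C2^{-md}\|g\|_u$ for $i\le d$. The last assertion follows by summing over $m$.
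\end{proof}

At $u=2d$ the lemma loses a factor $R^\eps$, because $\gamma=1/2$ is not allowed. Our main estimate moves this loss from the radius to two other parameters. Let $\psi$ be a double filter, $|g|\le1$ and $0<\alpha,\beta\le1$. Let $Y_R$ be the set of $y\in\Z^d$ such that $w^\psi g(y,t)>\alpha$ for at least $\beta R$ integers $t\in[R,2R)$. Then, for every $\eps>0$,
\begin{equation}\label{core}
\sum_RR^d\,\#Y_R\le C_\eps(\alpha\beta)^{-\eps}\alpha^{-2d}\beta^{-1}\|g\|_2^2 .
\end{equation}
The proof is given in the Appendix.

Fix $q\ge1$ and a double filter $\psi$. For $j\ge4$, $R=2^j$ and $x\in y+[0,1)^d$, $y\in\Z^d$, define
\[
a_{0,j}f(x)=\Big(\frac1R\sum_{R\le t<2R}w^\psi f(y,t)^q\Big)^{1/q},\qquad
a_{\ell,j}f(x)=a_{0,j}[f(2^{-\ell}\cdot)](2^\ell x),\quad \ell\in\Z .
\]
Thus $a_{\ell,j}f$ is constant on dyadic cubes of side $2^{-\ell}$. Its value at $x$ depends only on $f$ in the ball $B(x,C2^{j-\ell})$. For $n\ge0$ set
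\[
b^n_{\ell,j}f=1_{j>n}\big(E_{\ell-n}(a_{\ell,j}f)^q\big)^{1/q}.
\]
We regard $af$ and $b^nf$ as functions of $(x,\ell,j)$. Let $\mu$ be the measure which equals $2^{jd}dx$ on each slice with $\ell,j$ fixed. Both $a$ and $b^n$ are sublinear.

\begin{theorem}\label{mixed}
Let $2d<p<\infty$ and $1\le q<p$. There is $\eta>0$ such that, for $1\le s\le\infty$ and $n\ge0$,
\[
\|af\|_{L^p(\mu)}\le C\|f\|_p,\qquad \|b^nf\|_{L^{p,s}(\mu)}\le C2^{-n\eta}\|f\|_{p,s}.
\]
\end{theorem}

\begin{proof}
Normalize $\|\psi\|_1\le1$ and let $\max(2d,q)<u<\infty$. We first consider the slices with $\ell=0$. Suppose $|g|\le1_\Omega$. Let $\pi_\alpha(y,j)$ be the proportion of integers $t\in[2^j,2^{j+1})$ with $w^\psi g(y,t)>\alpha$. With $\alpha,\beta$ running over $1,\frac12,\frac14,\dots$, we have $(a_{0,j}g)^q\le2^q\sum_\alpha\alpha^q\pi_\alpha$. For small $\eps$, estimate \eqref{core} gives
\[
\int\pi_\alpha^{u/q}\,d\mu\le C\sum_\beta\beta^{u/q-1-\eps}\alpha^{-2d-\eps}|\Omega|\le C\alpha^{-2d-\eps}|\Omega| .
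\]
By Minkowski's inequality in $L^{u/q}$,
\[
\|a_{0,\cdot}\,g\|_{L^u(\mu)}^q\le C\sum_\alpha\alpha^{q(1-(2d+\eps)/u)}|\Omega|^{q/u}\le C|\Omega|^{q/u}.
\]
The range of $u$ is open. The Marcinkiewicz theorem and scaling therefore give
\[
\sum_j2^{jd}\|a_{\ell,j}g\|_u^u\le C\|g\|_u^u\qquad\text{for all }g\in L^u,\ \ell\in\Z .
\]

By \eqref{LP}, the operator $T_mf=(a_{\ell,j}P_{\ell+m}f)_{\ell,j}$ is then bounded from $L^u$ to $L^u(\mu)$, uniformly in $m$. On $L^\infty$ its norm is at most $C2^{-|m|}$. For $m>0$ this follows from $\|\nabla K_t\|_1\le C$. For $m\le0$ it follows from $\int\psi=0$ and $|\partial_sA_sP_mf|\le C2^m\|f\|_\infty$. Take $u<p$, interpolate, and sum over $m$. This proves the first estimate.

Keep $\max(2d,q)<u<p$. By the first estimate at the exponent $u$ and Jensen's inequality, $b^n$ maps $L^u$ to $L^u(\mu)$ uniformly in $n$. Let $Q$ be a dyadic cube of side $2^{n-\ell}$, with $n<j$. On $Q$, the function $a_{\ell,j}f$ depends only on $f$ in a ball of radius $C2^{j-\ell}$. Hence
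\[
\int_Q(a_{\ell,j}f)^u\le C2^{-jd}2^{(j-\ell)d}\|f\|_\infty^u=C2^{-nd}|Q|\,\|f\|_\infty^u .
\]
So $b^n$ has norm at most $C2^{-nd/u}$ on $L^\infty$. Real interpolation gives the second estimate.
\end{proof}

We now relate $a_{\ell,j}$ to Sobolev norms in the radius. Write $\zeta_j(t)=2^j\zeta(2^jt)$, and likewise for other functions. Take an even smooth $\zeta$ supported in $[-1,1]$ with integral one, and put
\[
\phi=\zeta*\zeta,\qquad\psi=\phi_1-\phi=(\zeta_1-\zeta)*(\zeta_1+\zeta).
\]
The compactly supported primitive of $\zeta_1-\zeta$ is odd, hence a filter. Moving one derivative to the second factor shows that $\psi$ and $\psi'$ are double filters.

For smooth $F$ we have $F=\phi_4*F+\sum_{j\ge4}\psi_j*F$ on $[1,2]$. Let
\[
x_j=\|\psi_j*F\|_{L^q[1,2]}+\|(\psi')_j*F\|_{L^q[1,2]} .
\]
The increments of $\psi_j*F$ at distance $h$ have $L^q$-norm at most $2\min(1,2^jh)x_j$. Young's inequality for sequences then gives, for $0<\delta<1$,
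\[
|F|_{W^{\delta,q};[1,2]}\le C\sup_{[1,2]}|(\phi_4)'*F|+C\Big(\sum_{j\ge4}(2^{j\delta}x_j)^q\Big)^{1/q}.
\]
Apply this to $F_k(t)=A_{2^kt}f(y)$, $k\in\Z$. By scaling,
\begin{equation}\label{besov}
|F_k|_{W^{\delta,q};[1,2]}\le Cc_k(y)+C\sum_{\psi,\psi'}\Big(\sum_{j\ge4}\big(2^{j\delta}a_{j-k,j}f(y)\big)^q\Big)^{1/q}.
\end{equation}
The outer sum is over the two double filters, and $c_k=\sup_{[1,2]}|(\phi_4)'*F_k|$. For fixed $t$, the functions $(\phi_4)'*F_k(t)$ are convolutions of $f$ with the dyadic dilates of one smooth, compactly supported kernel of mean zero. This kernel depends smoothly on $t$. Bound the supremum by the integral over $[1,2]$ of the function and its $t$-derivative. The Littlewood--Paley inequality then gives
\begin{equation}\label{coarse}
\Big\|\Big(\sum_kc_k^2\Big)^{1/2}\Big\|_p\le C\|f\|_p,\qquad 1<p<\infty .
\end{equation}

\begin{theorem}\label{Sob}
Let $d\ge2$, $2d<p<\infty$ and $1\le q<p$. Then
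\[
\Big(\int_{\R^d}|A_\cdot f(y)|_{W^{d/p,q};[1,2]}^p\,dy\Big)^{1/p}\le C\|f\|_p .
\]
\end{theorem}

\begin{proof}
Let $\delta=d/p$. By \eqref{besov} and \eqref{coarse} it suffices to bound finite sums of
\[
H_j=(2^{j\delta}a_{j,j}f)^q,\qquad j\ge4,
\]
in $L^{p/q}$. For $i\ge4$ we have
\[
E_i\sum_{j\ge i}H_j\le\sum_{n\ge0}\sup_j\,(2^{j\delta}b^n_{j,j}f)^q .
\]
Replace the supremum by an $\ell^{p/q}$-norm and note that $2^{j\delta p}=2^{jd}$. Then \eqref{Garsia} and Theorem \ref{mixed} give
\[
\Big\|\sum_jH_j\Big\|_{p/q}\le C\sum_n\|b^nf\|_{L^p(\mu)}^q\le C\|f\|_p^q .\qedhere
\]
\end{proof}

\begin{remark}
For $q=p$, Theorem \ref{Sob} would be a local smoothing estimate with no loss at all. Heo, Nazarov and Seeger \cite{HNS} proved such estimates for $d\ge4$, in a range that contains $p>2d$. Our argument does not reach $q=p$, because of the factor $\beta^{-\eps}$ in \eqref{core}. For $q=2$, estimates without loss are due to Lee, Rogers and Seeger \cite{LRS1}. In the plane, interpolating these with the $L^\infty$ bound gives only $q<p/2$, whereas \eqref{FV} requires $q>p/2$.
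\end{remark}

\begin{remark}
The use of the averages $b^n$ to sum over scales adapts the sharp function argument of Pramanik, Rogers and Seeger \cite{PRS}.
\end{remark}

\section{Critical Variation of Spherical Means}

Throughout this section $d\ge2$, $2d<p<\infty$ and $r=p/d>2$.

\begin{theorem}\label{Main}
For all $f\in L^{p,p/d}(\R^d)$,
\[
\|V_{p/d}f\|_p\le C\|f\|_{p,p/d}.
\]
\end{theorem}

\begin{proof}
Choose $\gamma$ with $1/r<\gamma<\min(1/2,d/r)$. Then choose $q\in(r,p)$ so close to $r$ that
\[
\gamma-\Big(\frac1r-\frac1q\Big)=\frac{1+\eta_0}r\qquad\text{with }\eta_0>0 .
\]
Since $\ell^r\subset\ell^q$, Lemma \ref{single} with $u=r$ gives
\[
\|a_{\ell,j}P_{\ell+m}f\|_r\le C2^{-|m|/2}2^{-j(1+\eta_0)/r}\|P_{\ell+m}f\|_r .
\]
Together with \eqref{LP} this yields
\begin{equation}\label{Lr}
\sum_\ell\|a_{\ell,j}f\|_r^r\le C2^{-j(1+\eta_0)}\|f\|_r^r .
\end{equation}

Splitting increments at the radii $2^k$ shows that
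\[
V_rf\le CV_r^{\rm dyad}f+C\Big(\sum_k|F_k|^r_{r\var;[1,2]}\Big)^{1/r}.
\]
Apply the embedding \eqref{FV} to each $F_k$. Then use \eqref{besov} with $\delta=1/r$, and $\ell^r\subset\ell^q$ once more:
\[
\sum_k|F_k|_{r\var;[1,2]}^r\le C\sum_kc_k^r+C\sum_{\psi,\psi'}G,\qquad G=\sum_{\ell,j}2^j(a_{\ell,j}f)^r .
\]
Note that $\|f\|_p\le C\|f\|_{p,r}$ and $p/r=d$. In view of \eqref{long} and \eqref{coarse}, it remains to prove
\begin{equation}\label{G}
\|G\|_d\le C\|f\|_{p,r}^r .
\end{equation}

We may restrict to finitely many $\ell,j$ and apply \eqref{Garsia} with $\kappa=d$. Split
\[
E_i\sum_{\ell\ge i}\sum_j2^j(a_{\ell,j}f)^r
\]
according to whether $n=\ell-i$ satisfies $n\ge j$ or $n<j$.

If $n\ge j$, then on a dyadic cube $Q$ of side $2^{-i}$ the function $a_{\ell,j}f$ depends only on $f$ in a fixed dilate of $Q$. By \eqref{Lr}, these terms contribute at most
\[
C\sum_j2^{-j\eta_0}\mathcal M(|f|^r),
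\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. This has $L^d$-norm at most $C\|f\|_p^r$.

By Jensen's inequality, the terms with $n<j$ contribute at most
\[
\sum_{n\ge0}\sup_\ell\sum_j2^j(b^n_{\ell,j}f)^r .
\]
Fix $n$ and write $b=b^nf$. For $\alpha\in2^{\Z}$, summing a geometric series gives
\[
\Big(\sum_j2^j1_{b_{\ell,j}>\alpha}\Big)^d\le2^d\sum_j2^{jd}1_{b_{\ell,j}>\alpha}.
\]
Bound the supremum over $\ell$ by an $\ell^d$-norm, and use $b^r\le2^r\sum_\alpha\alpha^r1_{b>\alpha}$. Minkowski's inequality then gives
\[
\Big\|\sup_\ell\sum_j2^jb_{\ell,j}^r\Big\|_d\le C\sum_\alpha\alpha^r\mu(b>\alpha)^{1/d}\le C\|b\|_{L^{p,r}(\mu)}^r .
\]
By Theorem \ref{mixed} this is at most $C2^{-n\eta r}\|f\|_{p,r}^r$. Summing over $n$ proves \eqref{G}.
\end{proof}

\begin{corollary}
The operator $V_{p/d}$ is of restricted weak type $(p,p)$ in every dimension $d\ge2$. The local operator $f\mapsto|A_\cdot f|_{p/d\var;[1,2]}$ is bounded on $L^p$.
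\end{corollary}

\begin{proof}
The first claim follows from $L^{p,1}\subset L^{p,r}$ and $L^p\subset L^{p,\infty}$. The second follows from Theorem \ref{Sob} and \eqref{FV}, with any $q\in(r,p)$.
\end{proof}

\begin{theorem}\label{sharp}
Let $1\le s_1,s_2\le\infty$. Then $V_{p/d}$ is bounded from $L^{p,s_1}$ to $L^{p,s_2}$ if and only if $s_1\le p/d$ and $s_2\ge p$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{Main}. For necessity, let $N$ be large and take first
\[
f(x)=|x|^{-1/r}\cos(\pi|x|)\,1_{4\le|x|\le2^N}.
\]
Then $\|f\|_{p,s_1}\le CN^{1/s_1}$. For $|y|\le1/10$ and integers $5\le n<2^N$ we have $(-1)^nA_nf(y)\ge cn^{-1/r}$. So $V_rf\ge cN^{1/r}$ on a fixed ball, which forces $s_1\le r$.

Next take points $x_2,\dots,x_{N+1}$ at mutual distance at least $10$, and put
\[
f(x)=\sum_j\cos(\pi2^j|x-x_j|)\,1_{1\le|x-x_j|\le2}.
\]
Then $\|f\|_{p,s_1}\le CN^{1/p}$. For $|y-x_j|\le2^{-j}/10$ and $2^j<n<2^{j+1}$ we have $(-1)^nA_{n2^{-j}}f(y)\ge c$. Thus $V_rf\ge c2^{jd/p}$ on a set of measure $c2^{-jd}$, for each $j$. Hence $\|V_rf\|_{p,s_2}\ge cN^{1/s_2}$, which forces $s_2\ge p$.
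\end{proof}

\begin{remark}
As far as we know, the strongest earlier result for $V_{p/d}$ is the bound $L^{p,1}\to L^{p,\infty}$ of \cite{BORSS}, for $d\ge3$. Theorem \ref{Main} improves both spaces and includes the conjectured case $d=2$. Theorem \ref{sharp} shows that no further improvement is possible in the Lorentz scale. A precedent for the form of the result is the $L^{p,2}\to L^p$ endpoint bound for Stein's square function in \cite{LRS2}.
\end{remark}

\begin{remark}
The customary way to pass from smoothness to variation is the embedding $B^{1/r}_{r,1}\subset C^{r\var}$ of Bergh and Peetre \cite{BP}. It requires an $\ell^1$-sum over frequencies. The embedding \eqref{FV} asks for slightly more integrability in the radius, but needs only an $\ell^q$-sum with $q>r$. This is what lets us sum over frequencies and radii together in $\ell^r$, and so reach the exact Lorentz exponent.
\end{remark}

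\section{Appendix}

We prove \eqref{core}. The division into sparse families in Step 5 is a variant of Tao's $\eps$-removal argument \cite{Tao}. Almost orthogonality of oscillating spherical shells, as in Step 1, is a central tool of \cite{HNS}. Sparse families can be used here because each point of $Y_R$ accounts for a proportion $\beta$ of all radii. As Step 3 shows, this bounds the local cardinality of $Y_R$ independently of $R$.

We may assume $g\in L^2$. Lemma \ref{single} with $u=2d$ gives, for every filter $\varphi$ and $0<\eta\le1$,
\begin{equation}\label{count}
\#\{(y,t):R\le t<2R,\ w^\varphi f(y,t)>\alpha\}\le C_\eta\alpha^{-2d}R^{1-d+\eta}\|f\|_\infty^{2d-2}\|f\|_2^2 .
\end{equation}
In particular, each $Y_R$ is finite.

\medskip\noindent
\textbf{Step 1: Two shells.} Fix a filter $\varphi$. For $\chi:S^{d-1}\to[0,1]$ set
\[
K_{y,t,\chi}(x)=K_t(x-y)\,\chi\Big(\frac{x-y}{|x-y|}\Big).
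\]
Let $\chi,\chi'$ have Lipschitz constants at most $\Lambda$, where $\Lambda\ge1$. Let $R\le R'$, $t\in[R/2,4R]$, $D=|y-y'|$, and suppose $\lambda=\min(D,R)\ge1$. We claim that
\begin{equation}\label{two}
\int_{R'/2}^{4R'}|\langle K_{y,t,\chi},K_{y',t',\chi'}\rangle|\,dt'\le C\Lambda (R')^{1-d}\lambda^{-1/2}.
\end{equation}

The inner product equals
\[
\int\varphi(t-s)\int\chi(\theta)K_{y',t',\chi'}(y+s\theta)\,d\sigma(\theta)\,ds .
\]
Write $\theta=e\cos\vartheta+\omega\sin\vartheta$, where $e=(y-y')/D$, $\omega$ is a unit vector orthogonal to $e$, and $0<\vartheta<\pi$. Then $d\sigma=c\sin^{d-2}\vartheta\,d\vartheta\,d\omega$. Fix $s\in[R/4,5R]$ and $\omega$, and use $\varrho=|y+s\theta-y'|$ as the variable. We have $\varrho\,d\varrho=-Ds\sin\vartheta\,d\vartheta$, and only $\varrho\in[R'/4,5R']$ contributes. The $\vartheta$-integral becomes a constant times $(\varphi*H)(t')$, where
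\[
H(\varrho)=\chi(\theta)\,\chi'(\theta')\,\varrho^{1-d}\,\sin^{d-3}\vartheta\;\frac{\varrho}{Ds},\qquad \theta'=\frac{y+s\theta-y'}\varrho ,
\]
restricted to that range of $\varrho$.

The part of $H$ where $\sin\vartheta<\lambda^{-1/2}$ has $L^1$-norm at most $C(R')^{1-d}\lambda^{-1/2}$. The remaining part is supported on an interval. There the first two factors are bounded by $1$ and have variation at most $C\Lambda$, because $|d\theta'/d\vartheta|\le s/\varrho\le20$. Each of the other three factors has at most two monotone pieces. They are bounded, in order, by $C(R')^{1-d}$, by $\lambda^{1/2}$, and by $1/D+1/s\le C/\lambda$. So this part of $H$ has total variation at most $C\Lambda(R')^{1-d}\lambda^{-1/2}$.

Since $\varphi$ has an integrable primitive, the $L^1$-norm of its convolution with a function is at most a constant times the total variation of that function. This proves \eqref{two}.

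\medskip\noindent
\textbf{Step 2: A Bessel inequality.} Let $\chi_1,\dots,\chi_\nu\ge0$ be a partition of unity on $S^{d-1}$, with Lipschitz constants at most $\Lambda$ and with $\sigma_k=\int\chi_k\,d\sigma>0$. For $|g|\le1$ define
\[
G_k(y,t)=\sigma_k^{-1}\langle g,K_{y,t,\chi_k}\rangle,\qquad
\mathcal E(y,R)=R^{d-1}\sum_k\sigma_k\int_{R/2}^{4R}G_k(y,t)^2\,dt .
\]
Note that $|G_k|\le\|\varphi\|_1$. Let $D_0\ge16$, and let $\mathcal Y$ be a finite set of pairs $(y,R)$, with centres $y\in\R^d$ and radii $R\ge D_0$. Assume that distinct radii differ by a factor of at least $64$. For the centres belonging to any one radius $R$, assume that
\begin{itemize}
\item each ball of radius $R$ contains at most $N$ of them;
\item each of them has at most $M$ of them, itself included, within distance $D_0$.
\end{itemize}
We claim that
\begin{equation}\label{bessel}
\mathcal E:=\sum_{\mathcal Y}\mathcal E(y,R)\le CM\|g\|_2^2+C\mathcal R,\qquad \mathcal R=\nu^2\Lambda ND_0^{-1/2}\sum_{\mathcal Y}R^d .
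\end{equation}

Put
\[
\Phi_{y,R}=R^{d-1}\sum_k\int_{R/2}^{4R}G_k(y,t)K_{y,t,\chi_k}\,dt .
\]
This function is supported where $R/4\le|x-y|\le5R$, and $\langle g,\Phi_{y,R}\rangle=\mathcal E(y,R)$. In polar coordinates about $y$, Jensen's inequality in $k$ and Young's inequality in the radius give $\|\Phi_{y,R}\|_2^2\le C\mathcal E(y,R)$.

Expand $\|\sum_{\mathcal Y}\Phi_{y,R}\|_2^2$. Pairs with equal radii and $|y-y'|\le D_0$ contribute at most $CM\mathcal E$. Consider any other pair with $R\le R'$ whose supports meet. Then $|y-y'|\le10R'$. If $R<R'$, then also $|y-y'|\ge R'/4-5R\ge R$. By \eqref{two},
\[
|\langle\Phi_{y,R},\Phi_{y',R'}\rangle|\le C\nu^2\Lambda R^d\times
\begin{cases}R^{-1/2},&R<R',\\ D_0^{-1/2},&R=R'.\end{cases}
\]
For given $(y',R')$ and $R$ there are at most $CN(R'/R)^d$ such $y$. Summing over $R\ge D_0$ shows that these pairs contribute at most $C\mathcal R$. By the Cauchy--Schwarz inequality,
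\[
\mathcal E\le\|g\|_2(CM\mathcal E+C\mathcal R)^{1/2},
\]
and \eqref{bessel} follows.

\medskip\noindent
\textbf{Step 3: A polynomial bound.} We claim that every ball of radius $R$ contains at most
\begin{equation}\label{poly}
N=C(\alpha\beta)^{-c_0},\qquad c_0=(d+3)(4d+1),
\end{equation}
points of $Y_R$.

The function $U^\psi g$ is Lipschitz in $(y,t)$, with a constant independent of $g$. So its square has integral at least $c\alpha^{d+3}$ over each cell with $w^\psi g>\alpha$. Use Step 2 with $\varphi=\psi$, $\nu=1$ and $\chi_1=1$. For every $y\in Y_R$ there is then a point $y^*\in y+[0,1)^d$ with
\[
\mathcal E(y^*,R)\ge e_0R^d,\qquad e_0=c\alpha^{d+3}\beta .
\]
Suppose that $n$ points of $Y_R$ in one ball of radius $R$ give points $y^*$ that are more than $D_0$ apart, where $16\le D_0\le R$. Cut $g$ off outside a concentric ball of radius $CR$, and apply \eqref{bessel} with $M=1$ and $N=n$. This gives
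\[
ne_0\le C_1+C_1n^2D_0^{-1/2},
\]
which is false for $n=\lceil3C_1/e_0\rceil+2$ and $D_0=n^4$. So the points $y^*$ are covered by fewer than $n$ balls of radius $D_0$, and their number is at most $CnD_0^d$. If $R<D_0$, the same bound is trivial. This proves \eqref{poly}.

\medskip\noindent
\textbf{Step 4: Moving to a smaller radius.} Write $\psi=\varphi_1*\varphi_2$ with filters supported in $[-1,1]$. Let $\rho\ge C_2/\alpha$ be a power of two, where $C_2$ is a large constant, and let $L=\rho^3$. Choose the partition of unity so that each $\chi_k$ is supported within $\rho^{-2}$ of a point $\theta_k$, with
\[
\nu\le C\rho^{2d-2},\qquad\Lambda\le C\rho^2 .
\]
Form $G_k$ and $\mathcal E$ with the filter $\varphi_2$. We claim that, for $z\in\Z^d$ and $R\ge L$,
\begin{equation}\label{move}
\#\{(y,t):|y-z|\le2\rho,\ R\le t<2R,\ w^\psi g(y,t)>\alpha\}\le C_\eta\alpha^{-2d}L^\eta R^{1-d}\mathcal E(z,R).
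\end{equation}

For $|v|\le3\rho$ and $s\ge L/2$ we have
\[
|s\theta-v|=s-v\cdot\theta+O(1/\rho),\qquad s/|s\theta-v|=1+O(\rho^{-2}).
\]
Use polar coordinates about $z$. For every filter $\varphi$, bounded $f$ and $t\ge L$, we obtain
\begin{equation}\label{far}
U^\varphi f(z+v,t)=\iint\varphi(t+v\cdot\theta-s)f(z+s\theta)\,ds\,d\sigma(\theta)+O(\|f\|_\infty/\rho).
\end{equation}
On the support of $\chi_k$ we may replace $v\cdot\theta$ by $v\cdot\theta_k$, with an error of the same order. Abbreviating $G_k=G_k(z,\cdot)$, we get
\[
U^\psi g(z+v,t)=\sum_k\sigma_k(\varphi_1*G_k)(t+v\cdot\theta_k)+O(1/\rho).
\]

For $\tau\in\{R-L,R,\dots,2R-2L\}$ define a function on $\R^d$ by
\[
g_\tau(s\theta)=1_{L/2\le s\le3L}\sum_k\chi_k(\theta)G_k(s+\tau).
\]
It satisfies
\[
\|g_\tau\|_\infty\le C,\qquad\|g_\tau\|_2^2\le CL^{d-1}\sum_k\sigma_k\int_{\tau+L/2}^{\tau+3L}G_k(t)^2\,dt .
\]
Apply \eqref{far} to $\varphi_1$ and $g_\tau$, with centre $0$, and again replace $v\cdot\theta$ by $v\cdot\theta_k$ in the $k$-th term. For $|v|\le3\rho$ and $L\le t\le2L$ this gives
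\[
|U^\psi g(z+v,t+\tau)-U^{\varphi_1}g_\tau(v,t)|\le C/\rho\le\alpha/2 .
\]
So each cell counted in \eqref{move} corresponds, for one value of $\tau$, to a cell at radius $L$ with $w^{\varphi_1}g_\tau>\alpha/2$. Count these cells by \eqref{count}, with $L$ in place of $R$, and sum over $\tau$. The intervals $[\tau+L/2,\tau+3L]$ lie in $[R/2,4R]$ and have bounded overlap. This proves \eqref{move}.

\medskip\noindent
\textbf{Step 5: Sparse families.} Fix $0<\eps\le1$ and set
\[
J=\lceil1/\eps\rceil,\qquad\eta=\eps(8d+4)^{-J}.
\]
Let $\rho_0$ be the least power of two above $A(\alpha\beta)^{-c_0}$, where the large constant $A$ will be chosen last. Put $\rho_{i+1}=\rho_i^{8d+4}$. Then $\rho_J^\eta=\rho_0^\eps$, and $\rho_0$ exceeds each of $N$, $\alpha^{-2d}\beta^{-1}$ and $C_2/\alpha$. By \eqref{count}, the small radii satisfy
\begin{equation}\label{small}
\sum_{R<\rho_J}R^d\,\#Y_R\le C\rho_0^\eps\alpha^{-2d}\beta^{-1}\|g\|_2^2 .
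\end{equation}

Let $R\ge\rho_J$. For $y\in Y_R$, let $n_i(y)$ be the number of points of $Y_R$ in the open ball $B(y,\rho_i)$. By Step 3,
\[
1\le n_0(y)\le\dots\le n_J(y)\le N\le\rho_0 .
\]
Hence $Y_R$ is covered by the sets
\[
Y_R^i=\{y\in Y_R:n_{i+1}(y)\le\rho_0^\eps n_i(y)\},\qquad 0\le i<J .
\]
Fix $i$, and write $\rho=\rho_i$ and $D_0=\rho_{i+1}/4$. Let $Z_R$ be a maximal $2\rho$-separated subset of $Y_R^i$.

At most $\rho_0^\eps$ points of $Z_R$ lie within distance $D_0$ of any given point. Indeed, suppose $M$ of them do, and let $z_0$ be the one with the least value of $n_i$. The $M$ balls of radius $\rho$ about these points are disjoint and lie in $B(z_0,\rho_{i+1})$. Therefore
\[
Mn_i(z_0)\le n_{i+1}(z_0)\le\rho_0^\eps n_i(z_0).
\]

Take finitely many radii $R\ge\rho_J$, with $\log_2R$ in one residue class modulo $6$. Let
\[
\mathcal N=\sum_RR^d\,\#Y_R^i<\infty
\]
be the sum over these radii. Each $y\in Y_R^i$ lies within $2\rho$ of a point of $Z_R$, and accounts for at least $\beta R$ cells. We apply \eqref{move}, using $L^\eta\le\rho_0^\eps$, and then \eqref{bessel}:
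\begin{align*}
\mathcal N&\le C\alpha^{-2d}\beta^{-1}\rho_0^\eps\sum_R\sum_{z\in Z_R}\mathcal E(z,R)\\
&\le C\alpha^{-2d}\beta^{-1}\rho_0^{\eps}\Big(\rho_0^\eps\|g\|_2^2+\rho^{4d-2}N\rho^{-4d-2}\mathcal N\Big).
\end{align*}
Each of $\alpha^{-2d}\beta^{-1}$, $\rho_0^\eps$ and $N$ is at most $\rho$. So the coefficient of $\mathcal N$ on the right is at most $C/\rho$, where $C$ depends on $\eps$ but not on $A$. We now choose $A$ so large that this coefficient is at most $1/2$. Then
\[
\mathcal N\le C\rho_0^{2\eps}\alpha^{-2d}\beta^{-1}\|g\|_2^2 .
\]
This bound does not depend on the finite set of radii. Sum over the $J$ values of $i$ and the six residue classes, and add \eqref{small}. Since $\rho_0\le2A(\alpha\beta)^{-c_0}$, we obtain \eqref{core} with $2c_0\eps$ in place of $\eps$. As $c_0$ depends only on $d$, the proof is complete. \qed

\end{document}
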